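\documentclass[aps,prd,nofootinbib,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Dark Matter Scattering Through Higgs Loops:\\ Next-to-Leading Order and Sharp Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the spin-independent scattering of dark matter through Higgs loops at next-to-leading order in the strong coupling and in closed top-quark loops, with exact top-mass dependence. The result holds for any dark matter spin and any set of mediators. Relative to existing calculations, it lowers the integrand of the amplitude by 6\% at small loop momentum and by 27\% near 1 TeV. For Majorana dark matter that annihilates to $hh$ through any number of fermions, with arbitrary CP phases, we prove a sharp inequality between the scattering and annihilation amplitudes. For thermal relics with purely scalar or purely pseudoscalar couplings, it implies leading-order cross sections of at least $1.7\times10^{-48}$ cm$^2$ at 200 GeV and $1.8\times10^{-47}$ cm$^2$ at 1 TeV. For fermion-mediated annihilation to $hZ$, we show that gauge invariance gives a tree-level lower bound in the benchmark models proposed for the Galactic Center excess.
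\end{abstract}

\maketitle

\section{Introduction}

Direct detection experiments now probe weakly interacting massive particles at the loop level. The LZ limit on the spin-independent cross section reaches $2.2\times10^{-48}$ cm$^2$ at 40 GeV, and is roughly $3\times10^{-47}$ cm$^2$ at 1 TeV~\cite{LZ}. For a thermal relic with no tree-level coupling to quarks, it is therefore important to know how accurately the loop-induced rate can be predicted, and how small it can be.

Berlin, Hooper and McDermott~\cite{BHM} classified the simplified models in which Majorana dark matter annihilates to $hh$ or $hZ$ through one mediator, and calculated the scattering rates at leading order (LO). They suggested that these rates act as a lower bound for more complete models, barring strong cancellations.

Later studies refined the LO treatment of spin-zero exchange~\cite{BBS,AFH,EK,Bell26}. In particular, Abe, Fujiwara and Hisano~\cite{AFH} calculated the full two-loop gluon coupling for a pseudoscalar, and Ertas and Kahlhoefer~\cite{EK} treated general CP phases and the Higgs portal. The LO Higgs loop has recently been used to constrain inelastic explanations of a high-energy LZ event~\cite{CMPS}. Next-to-leading order (NLO) QCD corrections are known for electroweak multiplets, with the third-generation boxes omitted at that order~\cite{HIN}. We know of no NLO calculation for Higgs loops, and of no proof of the suggested bound.

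This paper provides three results:
\begin{itemize}
\item The NLO Higgs-loop amplitude for an arbitrary dark sector, Eqs.~\ref{master} and~\ref{K0}. By NLO we mean first order in $\alpha_s$ and in the closed top loop, including the terms enhanced by $m_t^2/m_h^2$.
\item A sharp bound on scattering in terms of the $hh$ annihilation rate, for any number of fermionic mediators, Eqs.~\ref{crossing} and~\ref{floor}.
\item A tree-level bound for the fermion-mediated $hZ$ benchmarks of Ref.~\cite{BHM}, Eq.~\ref{hzbound}.
\end{itemize}

In Sec.~\ref{approach} we separate the amplitude into a dark factor and a Standard Model kernel, and in Sec.~\ref{formalism} we calculate the kernel. We consider annihilations to $hh$ and $hZ$ in Secs.~\ref{hh} and~\ref{hz}, and summarize in Sec.~\ref{summary}. Our numerical values are evaluations of the analytic expressions given below.

\section{A Factorized Approach}
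\label{approach}

Let $\chi$, of mass $m$ and any spin, be the lightest state carrying the charge that stabilizes it. We assume that its sector couples to the Standard Model through the physical Higgs field, $h$. Since $h$ is the fluctuation of $\phi=(2H^\dagger H)^{1/2}$, this defines a gauge-invariant effective theory when the dark fields are singlets.

Two properties of the dark sector are needed. The first is the diagonal coupling $g=\partial m/\partial h$, which we take to vanish or to be of loop size. The second is the spin-averaged forward amplitude for an off-shell Higgs of momentum $k$,
\begin{equation}
T(k)=-\frac{1}{2m}\,\mathcal M(\chi h^*\to\chi h^*),
\end{equation}
built from dark-sector vertices alone. It satisfies $T(0)=\partial^2m/\partial h^2$.

Now place $\chi$ at rest in a dilute gas of unpolarized nucleons, with number density $n$. Its energy shift is the forward scattering amplitude times $n$. In the normalization of Ref.~\cite{BHM},
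\begin{equation}
\delta m=-2f_Nn,\qquad \sigma_{SI}=\frac4\pi\mu_N^2f_N^2,
\end{equation}
where $\mu_N$ is the reduced mass. Integrating out the dark sector gives an action for $\chi$ that is a power series in $h$, with leading coefficients $g$ and $T$. Averaging it over the gas and subtracting the vacuum value gives
\begin{equation}
\delta m=g\,\delta\phi+\frac12\int\frac{d^4k}{(2\pi)^4}\,T(k)\,\delta\!\left[\frac1{\Gamma(k)}\right].
\end{equation}
Here $\Gamma$ is the Euclidean inverse Higgs propagator. Terms with three or more powers of $h$ require another Higgs loop. The Wick rotation crosses no singularity, because no intermediate state lies below $\chi$ or below the nucleon. We write $k^0=ik_4=iQ\cos\theta$, where $Q$ is the Euclidean length of $k$. This construction follows Cottingham's treatment of electromagnetic mass shifts~\cite{Cott}; similar correlator methods are used in Refs.~\cite{HIN,HS,AFH}.

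We define the kernel $K$ by
\begin{equation}
-\frac{\delta\Gamma}{\Gamma^2}=\frac{nm_N}{v^2}\,\frac{K(k)}{(Q^2+m_h^2)^2},
\end{equation}
where $v=(\sqrt2G_F)^{-1/2}$. The scattering amplitude is then
\begin{equation}
f_N=\frac{g\,f_Hm_N}{2\hat v\,\Gamma_0}-\frac{m_N}{4v^2}\int\frac{d^4k}{(2\pi)^4}\frac{T(k)K(k)}{(Q^2+m_h^2)^2}.
\label{master}
\end{equation}
In the first term, $\hat v=\langle\phi\rangle$, $\Gamma_0=\Gamma(0)$, and $f_H=\partial\ln m_N/\partial\ln\phi$ is the usual Higgs-nucleon coupling~\cite{SVZ}. We have used the fact that the gas displaces the field by
\begin{equation}
\delta\phi=-\frac{nm_Nf_H}{\hat v\,\Gamma_0}.
\label{shift}
\end{equation}
At LO, $\hat v=v$ and $\Gamma_0=m_h^2$. The kernel does not depend on the dark sector, so it needs to be calculated only once.

\section{Direct Detection Formalism at Next-to-Leading Order}
\label{formalism}

We use the abbreviations
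\begin{equation}
a_s=\frac{\alpha_s}{\pi},\quad \epsilon=\frac{3m_t^2}{8\pi^2v^2},\quad \eta=\frac{4m_t^2}{m_h^2}\epsilon,\quad w=\frac{Q^2}{4m_t^2},\quad w_h=-\frac{m_h^2}{4m_t^2},\quad u=x(1-x),
\end{equation}
where $m_t$ and $m_h$ are pole masses and Feynman parameters $x$ run from 0 to 1. Besides $f_H$, two five-flavor matrix elements enter: the gluon momentum fraction $x_g$, and $f_G=-\langle N|a_sG^a_{\mu\nu}G^{a\mu\nu}|N\rangle/(12m_N)$.

We find $K=K_0+(1-4\cos^2\theta)K_2$, with
\begin{align}
K_0&=(1+\epsilon\zeta)(3f_H+f_GB_0)-3f_H\,\eta\left(\frac23+L\right)+a_sf_G\left(B_1-\frac{F^2}{3}\right),\nonumber\\
K_2&=\frac{a_sx_g}{18}B_2 .
\label{K0}
\end{align}
The LO kernel is $3f_H+f_GB_0$. In terms of $\mathcal G=\int dx/(1+4uw)={\rm arcsinh}\sqrt w/\sqrt{w(1+w)}$, the loop functions are
\begin{align}
L&=\int dx\,\ln(1+4uw)=2(1+w)\mathcal G-2, & R&=(1+w)L,\nonumber\\
\zeta&=\frac12-R'(w_h)+2\,\frac{R(w)-R(w_h)}{w-w_h}, & F&=\frac32\left[\mathcal G-\frac{1-\mathcal G}{2w}\right],\nonumber\\
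B_0&=\frac{3\,[2w-1+(1+4w)\mathcal G]}{16w(1+w)}, & B_2&=\int dx\,\frac{4wu(2+u)}{(1+4uw)^2},
\label{functions}
\end{align}
and $B_1$ is given in Eq.~\ref{B1}.

The gas changes $\Gamma$ in two ways: it displaces $\phi$, and it supplies a gluon background. We derive both effects from one top loop.

\subsection{The top loop}

Consider one color of top quark, with Yukawa coupling $y=m_t/\hat v$, in a constant magnetic field $\mathcal B$ that includes the charge. Schwinger's Euclidean propagator~\cite{Schw} is
\begin{equation}
\int_0^\infty ds_i\,e^{-s_i(m_t^2+p_\parallel^2)-\tau_ip_\perp^2}\left[(m_t-i\gamma\cdot p_\parallel)(1+\sigma\mathcal B\tau_i)-i\gamma\cdot p_\perp(1-\mathcal B^2\tau_i^2)\right],
\end{equation}
up to a phase that cancels in the loop. Here $\tau_i=\tanh(\mathcal Bs_i)/\mathcal B$, the label $\perp$ denotes the $1$--$2$ plane, and $\sigma=\pm i\gamma_1\gamma_2$. The contribution to $\Gamma$ is $y^2$ times the trace of two such propagators. The momentum integrals are Gaussian and give
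\begin{align}
\Gamma_t=\frac{y^2}{4\pi^2}\int\frac{ds_1ds_2}{s\tau}\,&e^{-s(m_t^2+uk_\parallel^2)-\tau_1\tau_2k_\perp^2/\tau}
\bigg[\Big(m_t^2-\frac1s+uk_\parallel^2\Big)(1+\mathcal B^2\tau_1\tau_2)\nonumber\\
&-\Big(\frac1\tau-\frac{\tau_1\tau_2}{\tau^2}k_\perp^2\Big)(1-\mathcal B^2\tau_1^2)(1-\mathcal B^2\tau_2^2)\bigg],
\end{align}
where $s=s_1+s_2$, $s_1=xs$ and $\tau=\tau_1+\tau_2$. To second order in the field,
\begin{equation}
\tau=s\left[1-\tfrac13(1-3u)\mathcal B^2s^2\right],\qquad \frac{\tau_1\tau_2}{\tau}=su\left[1-\tfrac13u\mathcal B^2s^2\right].
\end{equation}
With $\Delta=m_t^2+uQ^2$, we obtain
\begin{equation}
\Gamma_t=\frac{y^2}{4\pi^2}\int dx\,ds\,e^{-s\Delta}\left\{\frac\Delta s-\frac2{s^2}+\frac{\mathcal B^2s}{3}\left[\Delta+k_\perp^2u\,(su\Delta-2-3u)\right]\right\}.
\label{expanded}
\end{equation}

\subsection{Higgs exchange}

The field-independent terms of Eq.~\ref{expanded} integrate to $-3\Delta\ln\Delta$, plus local terms. Summing over colors and setting $\Delta=y^2\phi^2+uQ^2$, we have
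\begin{equation}
\Gamma(Q^2,\phi)=ZQ^2+c_0+c_1\phi^2-6\epsilon\int dx\,\Delta\ln\frac{\Delta}{m_t^2},
\label{Gamma}
\end{equation}
with renormalized constants $Z$, $c_0$ and $c_1$.

The function $\Gamma(0,\phi)$ is the second derivative of an even potential that is stationary at $\hat v$. Hence $\int_0^{\hat v}\Gamma(0,\phi)\,d\phi=0$, which gives $2c_1\hat v^2=3\Gamma_0+4\epsilon m_t^2$. Differentiating Eq.~\ref{Gamma} then yields
\begin{equation}
\hat v\,\partial_\phi\Gamma=2c_1\hat v^2-12\epsilon m_t^2(1+L)=3\Gamma_0\left[1-\eta\left(\tfrac23+L\right)\right]
\label{trilinear}
\end{equation}
to first order in the top loop. At $Q=0$, this reproduces the known relative correction to the trilinear Higgs coupling, $-m_t^4/(\pi^2v^2m_h^2)$~\cite{HP}.

We normalize $h$ to have unit residue at its pole. Using $6\int dx\,\Delta\ln(\Delta/m_t^2)=4m_t^2(R+w/3)$ at $\phi=\hat v$, we find
\begin{equation}
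\Gamma=(Q^2+m_h^2)\left\{1-\epsilon\left[\frac{R(w)-R(w_h)}{w-w_h}-R'(w_h)\right]\right\}.
\label{prop}
\end{equation}
A Higgs field normalized at zero momentum couples to a light fermion with strength $(m_f/v)(1+7\epsilon/12)$~\cite{KS}. The slope of Eq.~\ref{prop} at $Q^2=0$ is $1-\epsilon[2/3-R'(w_h)]$, so
\begin{equation}
\hat v^{-2}=v^{-2}\left\{1+\epsilon\left[\tfrac12+R'(w_h)\right]\right\}.
\end{equation}
The factor $\hat v^{-2}\Gamma^{-2}$ is common to all contributions and produces $1+\epsilon\zeta$. Multiplying Eq.~\ref{trilinear} by Eq.~\ref{shift} now gives the $f_H$ terms of Eq.~\ref{K0}. Their QCD corrections at this order are contained in $f_H$.

\subsection{Gluon operators}

For $Q\gg1$ GeV, the remaining part of $\delta\Gamma$ can be expanded in QCD operators of dimension four. Higher operators and direct couplings of the virtual Higgs to lighter quarks are suppressed in Eq.~\ref{master} by $m_N^2/m_h^2$ and $m_b^2/m_h^2$, up to logarithms. Light-quark operators induced by a top loop start at order $\alpha_s^2$. This leaves the two gluon operators, and a magnetic background distinguishes them.

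In the last term of Eq.~\ref{expanded}, the color trace replaces $\mathcal B^2$ by $\pi\alpha_sG^2$ and $\mathcal B^2k_\perp^2$ by $2\pi\alpha_s(k_\mu G^a_{\mu\nu})^2$. Thus
\begin{equation}
\delta\Gamma=\frac{a_sm_t^2}{12\hat v^2}\int dx\left[\frac{G^2}{\Delta}-\frac{2u(2+u)}{\Delta^2}(k_\mu G^a_{\mu\nu})^2\right].
\end{equation}
The averages in the gas are
\begin{equation}
a_s\langle G^2\rangle=-12nm_Nf_G,\qquad \langle(k_\mu G^a_{\mu\nu})^2\rangle=\frac{Q^2}4\langle G^2\rangle+\frac{nm_Nx_g}{3}(Q^2-4k_4^2).
\end{equation}
These give $K_2$, together with
\begin{equation}
B_0=\int dx\,\frac{1-2u^2w}{(1+4uw)^2}.
\label{B0int}
\end{equation}
Since $\int dx\,(1+4uw)^{-2}=(1+\mathcal G)/[2(1+w)]$, this equals the expression in Eq.~\ref{functions}. It agrees with the one-loop condensate coefficient in Ref.~\cite{BBIFTS}. Twist-two coefficients of this correlator have also been studied for charmonium~\cite{SLM}. From $1/(1+w)\le\mathcal G\le1$ and the two forms of $B_0$,
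\begin{equation}
0<B_0\le\frac1{1+w}.
\label{B0bound}
\end{equation}

Because $\alpha_sG^2$ has an unsuppressed matrix element, its NLO coefficient comes from three-loop scattering diagrams. These fall into two classes.

In the first class, both Higgs lines end on the same top loop. We take this subdiagram from Broadhurst {\it et al.}~\cite{BBIFTS}, who calculated the two-loop gluon condensate term of the correlator of $2m_t\bar tt$ in the on-shell scheme. Their coefficient $C^S$, evaluated at $z=-w$, equals $-(B_0+a_sB_1)/3$. Their Eqs.~(6) and (8)--(10) and Table 1 give
\begin{align}
B_1&=\frac{3\left[P_1+P_2\,\mathcal G+P_3\,\mathcal G^2+(1+w)P_4\mathcal H\right]}{16w(1+w)},\label{B1}\\
P_1&=-\tfrac1{24}(77-2402w-2208w^2),\nonumber\\
P_2&=\tfrac1{24}(187+1636w+5416w^2+4416w^3),\nonumber\\
P_3&=-\tfrac1{12}(55-82w-8880w^2-30624w^3-35040w^4-13248w^5),\nonumber\\
P_4&=-\tfrac43w\,(121+632w+552w^2),\nonumber\\
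\mathcal H&=\frac{2r}{r^2-1}\left\{{\rm Li}_2(r^2)-{\rm Li}_2(r)+\left[2\ln(1+r)+\ln(1-r)-\tfrac34\ln r\right]\ln r\right\},\nonumber
\end{align}
where $r=(\sqrt{1+w}-\sqrt w)^2$. The value $B_1(0)=11/4$ agrees with the Higgs low-energy theorem~\cite{KS}.

In the second class, the Higgs lines end on different top loops, joined by a gluon. These diagrams are not contained in Eq.~\ref{B1}. Each loop gives a vertex $a_sFhG^2/(12v)$ with one soft gluon. The form factor is that of the fermion loop in $h\to Z\gamma$~\cite{BH}, with both virtualities set to $-Q^2$:
\begin{equation}
F=3\int_0^1dx\int_0^{1-x}dx'\,\frac{1-4xx'}{1+4uw}=\frac32\int dx\,\frac{1-2u}{1+4uw}.
\end{equation}
The hard gluon couples to the conserved current $a_sF\,\partial_\mu h\,G^a_{\mu\nu}/(3v)$. Its exchange gives
\begin{equation}
\delta\Gamma=-\frac{a_s^2F^2}{9v^2}\frac{(k_\mu G^a_{\mu\nu})^2}{Q^2}.
\end{equation}
The scalar part contributes $-a_sf_GF^2/3$ to $K_0$, and the twist-two part is of higher order. For $F=1$, this matches the condensate term of the scalar gluonium correlator~\cite{NSVZ}. This completes the derivation of Eq.~\ref{K0}.

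\subsection{Size of the corrections}

We adopt $m_h=125.2$ GeV, $m_t=172.6$ GeV, $v=246.2$ GeV, $m_N=0.939$ GeV and $\alpha_s=0.108$. For the nucleon, we take $f_H=0.307$~\cite{HKMS}, $x_g=0.46$~\cite{HIN} and $f_G=0.063$, the last corresponding to a top mass fraction of $0.069$~\cite{ENO}. Then $\epsilon=0.0187$ and $\eta=0.142$. Since $B_2\le9/16$, the twist-two term satisfies $K_2<5\times10^{-4}$.

Table~\ref{kernel} shows the terms of $K_0$. At each momentum shown, the top-loop correction is larger than the two-loop gluon box retained in LO calculations, and has the opposite sign.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
$w$ & 0 & $1/8$ & 1 & 8\\
$Q$ (GeV) & 0 & 122 & 345 & 976\\ \hline
Trilinear coupling, LO & 1 & 1 & 1 & 1\\
Gluon box, LO & 0.068 & 0.058 & 0.026 & 0.004\\
QCD correction & 0.0057 & 0.0041 & 0.0005 & $-0.0003$\\
Top-loop correction & $-0.071$ & $-0.081$ & $-0.130$ & $-0.270$\\ \hline
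Ratio of NLO to LO & 0.94 & 0.93 & 0.87 & 0.73\\ \hline
\end{tabular}
\caption{Contributions to $K_0/(3f_H)$.}
\label{kernel}
\end{table}

\section{Annihilation to $hh$}
\label{hh}

In this section, $\chi$ is a Majorana fermion with $m>m_h$, and $\beta=(1-m_h^2/m^2)^{1/2}$. We denote the leading $s$-wave and $p$-wave terms of $\sigma v_r$ by $a$ and $bv_r^2$. Thus $b$ does not include velocity corrections to the $s$-wave.

\subsection{$s$-channel spin-zero exchange}

For the Lagrangian $\mathcal L\supset A\bar\chi(\lambda_s+i\lambda_p\gamma^5)\chi+\mu_hAh^2$, integrating out $A$ gives $T=-4\lambda_s\mu_h/m_A^2$. The loop term of Eq.~\ref{master} becomes
\begin{equation}
f_N=\frac{m_N\lambda_s\mu_h}{16\pi^2v^2m_A^2}\,J,\qquad J=\int\frac{Q^2dQ^2\,K_0}{(Q^2+m_h^2)^2}.
\label{schannel}
\end{equation}
The $f_H$ terms of $J$ diverge. They describe $A$--$h$ mixing through the trilinear coupling, and the divergence is absorbed by $g$ (see Ref.~\cite{EK} for related divergences). The model therefore needs a renormalization condition.

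The coefficients of Ref.~\cite{BHM} contain no trilinear term. This amounts to requiring that the mixing vanish at zero momentum. With that condition, the NLO result is Eq.~\ref{schannel} with the $f_H$ terms removed, and is finite. At LO, Eq.~\ref{B0bound} gives $0<J\le f_G\,\ell(4m_t^2/m_h^2)=0.097$, where
\begin{equation}
\ell(z)=\int_0^\infty\frac{q\,dq}{(q+1)^2(1+q/z)}=\frac{z\,(z\ln z-z+1)}{(z-1)^2}.
\label{ell}
\end{equation}

Other conditions give very different answers already at LO. If the Higgs mass eigenstate does not couple to $\chi$, the mixing is subtracted at the Higgs pole. This adds
\begin{equation}
3f_H\int dx\,\ln(1-u)=-3f_H\left(2-\frac\pi{\sqrt3}\right)=-0.171
\end{equation}
to $J$, and reverses its sign. If instead $g$ vanishes at a momentum cutoff of 1 TeV, the trilinear term adds $2.9$. The cross section is then at least 900 times that from the box alone.

\subsection{$t$-channel fermion exchange}

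We next allow any number of Majorana mediators, with masses $M_j\ge m$ and real couplings:
\begin{equation}
\mathcal L\supset h\sum_j\bar\chi(\lambda_{s,j}+i\lambda_{p,j}\gamma^5)\chi_j .
\label{tlag}
\end{equation}
A Dirac mediator counts as two Majorana mediators. As in Ref.~\cite{BHM}, we set $g=0$. We suppress the index $j$ inside sums.

\subsubsection{Annihilation}

Let $\mathbf p$ and $\mathbf q$ be the initial and final center-of-mass momenta, and let $D=M^2+m^2\beta^2$. To first order in $\mathbf p$, the $t$- and $u$-channel denominators are $D\mp2\mathbf p\cdot\mathbf q$. Writing $\mathbf j=\bar v_2\boldsymbol\gamma u_1$ and using $m\,\bar v_2u_1=-\mathbf p\cdot\mathbf j$, the amplitude is
\begin{equation}
\mathcal M=2i\Sigma_5\,\bar v_2\gamma^5u_1-\frac2m\,\mathbf j\cdot\left[\Sigma_0\,\mathbf p-2\Sigma_2(\mathbf p\cdot\hat{\mathbf q})\hat{\mathbf q}\right],
\end{equation}
where
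\begin{equation}
\Sigma_0=\sum_j\frac{\lambda_s^2(m+M)+\lambda_p^2(m-M)}{D},\quad
\Sigma_2=\sum_j\frac{(\lambda_s^2+\lambda_p^2)m^3\beta^2}{D^2},\quad
\Sigma_5=\sum_j\frac{2\lambda_s\lambda_pM}{D}.
\end{equation}
Averaging over spins and angles gives
\begin{equation}
a=\frac{\beta\,\Sigma_5^2}{8\pi},\qquad b=\frac\beta{32\pi}\left[\left(\Sigma_0-\tfrac23\Sigma_2\right)^2+\tfrac89\Sigma_2^2\right].
\label{ab}
\end{equation}

\subsubsection{Elastic scattering}

A scalar coupling contributes to $T$ the quantity $-\lambda_s^2$ times
\begin{equation}
\frac{M+m+k^0}{M^2-(p+k)^2}=\frac1{2m}\left[\frac{(M+m)^2+Q^2}{Q^2+M^2-m^2-2imQ\cos\theta}-1\right],
\end{equation}
plus the crossed term with $k\to-k$. For a pseudoscalar coupling, replace $M$ by $-M$. The interference term vanishes in the spin average.

Let $\Lambda$ be the positive root of
\begin{equation}
\Lambda-\frac{m^2Q^2}{\Lambda}=Q^2+M^2-m^2,
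\label{root}
\end{equation}
and let $\rho=Q^2/\Lambda$, which lies between 0 and 1. The inverse denominator equals $\Lambda^{-1}\sum_l(imQ/\Lambda)^lU_l(\cos\theta)$, where the Chebyshev polynomials $U_l$ are orthonormal on the three-sphere. Since $1-4\cos^2\theta=-U_2$, Eq.~\ref{master} reduces to $f_N=f_++f_-$, with
\begin{equation}
f_\pm=\frac{m_N}{32\pi^2v^2}\sum_j\lambda_{s,p}^2\int_0^\infty\frac{Q^2dQ^2}{(Q^2+m_h^2)^2}\left[t_0(\pm M)K_0+t_2(\pm M)K_2\right],
\label{tresult}
\end{equation}
\begin{equation}
t_0(M)=\frac{M+m-m\rho/2}{\Lambda},\qquad t_2(M)=\frac{m\rho\,[(M+m)^2+Q^2]}{2\Lambda^2}.
\end{equation}
The upper sign goes with $\lambda_s$ and the lower with $\lambda_p$. The full NLO amplitude is thus a convergent one-dimensional integral. For $K=3f_H$, combining denominators reproduces the vertex diagrams of Ref.~\cite{BHM}.

As an example, consider a scalar coupling with $M\simeq m\gg m_t$, the heavy limit of the inelastic model in Ref.~\cite{CMPS}. Here $t_0\to2/Q$, so the kernel is averaged with weight $Q^2dQ/(Q^2+m_h^2)^2$. Let $s=\sqrt u\,m_h/m_t$. Differentiating $\int_0^\infty dQ\,\ln(1+4uw)/(Q^2+m_h^2)=(\pi/m_h)\ln(1+s)$ with respect to $m_h$ gives
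\begin{align}
\langle L\rangle&=2\int dx\left[\ln(1+s)+\frac s{1+s}\right]\simeq0.93,\nonumber\\
\left\langle\frac{L(w)-L(w_h)}{w-w_h}\right\rangle&=\frac{m_t^2}{m_h^2}\int dx\left[\ln\frac{1+s}{1-s}-\frac{2s}{(1+s)^2}\right]\simeq0.48 .
\end{align}
It follows that $\langle\zeta\rangle\simeq2.65$. The trilinear term decreases by 18\%, and the cross section by about 30\%.

\subsubsection{A lower bound}

Let $M_*$ be the lightest mediator mass, and define
\begin{equation}
c=1-\frac{m^2}{2M_*^2},\qquad S=\frac34\left(M_*^2+m^2-m_h^2\right).
\end{equation}
Note that $t_0(M)>0>t_0(-M)$. We will show that every model of the form of Eq.~\ref{tlag} satisfies, at every $Q>0$,
\begin{equation}
\sum_j\left[\lambda_s^2\,t_0(M)+\lambda_p^2\,|t_0(-M)|\right]\ \ge\ \frac{1}{1+Q^2/S}\left[\frac{8\pi(4b+ca)}{\beta}\right]^{1/2}.
\label{crossing}
\end{equation}

By Eq.~\ref{ab}, the square root is the length of the vector
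\begin{equation}
\mathbf V=\left(\Sigma_0-\tfrac23\Sigma_2,\ \tfrac{\sqrt8}3\Sigma_2,\ \sqrt c\,\Sigma_5\right)=\sum_j\mathbf V_j .
\end{equation}
By the triangle inequality, it is enough to bound each $\mathbf V_j$. Set $m=1$ and $\xi=\beta^2/D\le1/2$. Then
\begin{align}
D^2|\mathbf V_j|^2={}&\lambda_s^4\left[(M+1)^2-\tfrac43\xi(M+1-\xi)\right]+\lambda_p^4\left[(M-1)^2+\tfrac43\xi(M-1+\xi)\right]\nonumber\\
&+2\lambda_s^2\lambda_p^2\left[1-M^2-\tfrac43\xi(1-\xi)+2cM^2\right]\nonumber\\
\le{}&\lambda_s^4(M+1)^2+\lambda_p^4\left(M-1+\tfrac{2}{\sqrt3}\xi\right)^2+2\lambda_s^2\lambda_p^2M^2,
\label{Vj}
\end{align}
where we used $2cM^2\le2M^2-1$.

Now define $W=M^2-1+\rho\ge\rho$. Equation~\ref{root} gives $\Lambda=W/(1-\rho)$, and therefore
\begin{align}
\alpha_\pm&\equiv|t_0(\pm M)|\left(D+\tfrac43Q^2\right)=\left[M\pm\left(1-\tfrac\rho2\right)\right]Y,\nonumber\\
Y&=1+\frac\rho3+\frac{(1-\rho)(1-\rho+\beta^2)}{W}.
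\end{align}
We compare $\alpha_+^2$, $\alpha_-^2$ and $\alpha_+\alpha_-$ with the three coefficients in Eq.~\ref{Vj}.
\begin{itemize}
\item Since $(1-\rho/4)(1+\rho/3)=1+\rho(1-\rho)/12\ge1$, we have
\begin{equation}
\alpha_+\ge(M+1)(1-\rho/4)(1+\rho/3)\ge M+1 .
\end{equation}
\item Let $z=1+\beta^2\le2$. From $W\le(M+1)(M-1+\rho/2)$ and $M+1\ge2$,
\begin{equation}
(M+1)(\alpha_--M+1)\ge z(1-\rho)+\tfrac43\rho^2\ge z-\tfrac3{16}z^2\ge\tfrac58z .
\end{equation}
The quantity $(M+1)\xi$ decreases with $M$, so it is at most $2\beta^2/z\le z/2$. As $5/8>1/\sqrt3$, it follows that $\alpha_-\ge M-1+2\xi/\sqrt3$.
\item We have $\alpha_+\alpha_-=(W-\rho^2/4)Y^2\ge W(1-\rho/4)Y^2$. Keeping the first two terms in the square of $Y\ge(1+\rho/3)+(1-\rho)^2/W$ gives $\alpha_+\alpha_-\ge W(1+\rho/3)+2(1-\rho)^2$. Since $M^2=W+1-\rho$,
\begin{equation}
\alpha_+\alpha_--M^2\ge1-3\rho+\tfrac73\rho^2>0 .
\end{equation}
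\end{itemize}
Together these imply $D|\mathbf V_j|\le\lambda_s^2\alpha_++\lambda_p^2\alpha_-$. Summing over $j$ and using $3D/4\ge S$ proves Eq.~\ref{crossing}.

The inequality is sharp. For one mediator with $M\to\infty$, both sides approach $(\lambda_s^2+\lambda_p^2)/M$, for any CP phase. The factor $3/4$ in $S$ cannot be increased either. For $\lambda_p=0$ and $M=m\to m_h$, both sides approach $3\lambda_s^2m/(2Q^2)$ at large $Q$.

At LO, $K_2=0$ and $K_0\ge3f_H$, so $f_+\ge0\ge f_-$. The only possible cancellation is therefore between these two terms. We measure it by $\omega=|f_++f_-|/(f_+-f_-)$. Integrating Eq.~\ref{crossing} with the help of Eq.~\ref{ell} gives
\begin{equation}
\sigma_{SI}^{\rm LO}\ \ge\ \omega^2\,\frac{9f_H^2m_N^2\mu_N^2}{32\pi^4v^4}\ \ell^2\!\left(\frac S{m_h^2}\right)\frac{4b+ca}{\beta}.
\label{floor}
\end{equation}
For one heavy mediator, the ratio of the two sides tends to one. The factor $\omega$ cannot be removed, because a single mediator always has a ratio $\lambda_s/\lambda_p$ at which $f_N=0$; this is the blind spot found in Ref.~\cite{BHM}. If all couplings are scalar, or all are pseudoscalar, then $\omega=1$ for every spectrum.

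In those two cases $a=0$. If annihilation to $hh$ sets the relic abundance, without coannihilations, then $b\simeq1.8\times10^{-25}$ cm$^3$/s, and
\begin{equation}
\sigma_{SI}^{\rm LO}\ \ge\ 1.4\times10^{-48}\ {\rm cm}^2\times\frac{\ell^2(S/m_h^2)}{\beta}.
\end{equation}
Table~\ref{floors} gives some values. At 1 TeV, the bound is within about a factor of two of the LZ limit. Because Eq.~\ref{crossing} holds at each $Q$, it can be integrated against any non-negative kernel. Table~\ref{kernel} suggests that NLO effects lower the tabulated values by 15--40\%. This last statement is an estimate, since the logarithm in $K_0$ must be resummed at multi-TeV momenta.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
$m$ (GeV) & 200 & 500 & 1000\\ \hline
$M_*\ge m$ & 1.7 & 8.1 & 18\\
$M_*\ge2m$ & 4.8 & 15 & 28\\ \hline
\end{tabular}
\caption{Lower bounds on $\sigma_{SI}^{\rm LO}$ for thermal relics with $\omega=1$, in units of $10^{-48}$ cm$^2$.}
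\label{floors}
\end{table}

The same method applies to real scalar dark matter with $\mathcal L\supset h\chi\sum_j\mu_j\chi_j$. There the angular average of $T$ is $-\sum_j\mu_j^2/(m\Lambda)$, and $a=\beta(\sum_j\mu_j^2/D)^2/(16\pi m^2)$. Since $\Lambda\le Q^2+D$, Eq.~\ref{floor} holds with $\omega=1$ and with $4b+ca$ replaced by $a/2$.

\section{Annihilation to $hZ$}
\label{hz}

Of the three $hZ$ models in Ref.~\cite{BHM}, only the fermion-mediated one was found to give spin-independent scattering. We restrict our attention to that case, and add to Eq.~\ref{tlag} the couplings
\begin{equation}
\mathcal L\supset Z_\mu\sum_j\bar\chi\gamma^\mu(ig^v_j+g^a_j\gamma^5)\chi_j ,
\end{equation}
with $M_j>m$. The two benchmarks of Ref.~\cite{BHM} retain either $(\lambda_j,g_j)=(\lambda_{s,j},g_j^a)$ or $(\lambda_j,g_j)=(\lambda_{p,j},g_j^v)$. We call these axial and vector, and assign them the upper and lower signs below.

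There is only one helicity amplitude at threshold, so the mediators add linearly. The $s$-wave result of Ref.~\cite{BHM} becomes
\begin{equation}
a_{hZ}=\frac{m^2\beta_Z^3}{4\pi m_Z^2}\left[\sum_j\frac{\lambda_jg_j(M_j\mp m)}{D'_j}\right]^2,
\label{ahz}
\end{equation}
where $D'_j=M_j^2+m^2-(m_h^2+m_Z^2)/2$ and $m\beta_Z$ is the final-state momentum.

In this model, the diagonal Higgs coupling $g$ cannot be chosen freely. Consider any renormalizable completion in which one doublet breaks the electroweak symmetry, and in which $h$ and $Z$ do not mix with other bosons. The neutral Weyl fermions have a mass matrix $\mathsf M=\mathsf M_0+\mathsf M_1\phi/v$, and couple to the $Z$ through $(2m_Z/v)T_3$.

Define $\mathcal D\mathsf M=T_3^T\mathsf M+\mathsf MT_3$. Gauge invariance requires $\mathcal D\mathsf M_0=0$, and requires $\mathsf M_1$ to be a sum of terms on which $\mathcal D=\pm1/2$. Hence $\mathsf M_1=4\mathcal D^2\mathsf M$ in the vacuum. In the mass basis,
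\begin{equation}
(\mathsf M_1)_{\chi\chi}=8\sum_j\left[m\,|(T_3)_{j\chi}|^2+M_j\,(T_3)_{j\chi}^2\right].
\end{equation}
The real part of the left side is $gv$. The real and imaginary parts of $T_3$ give the axial and vector couplings, so
\begin{equation}
g=\frac{2v}{m_Z^2}\sum_j\left[(M_j+m)(g_j^a)^2-(M_j-m)(g_j^v)^2\right].
\label{sumrule}
\end{equation}
This is a case of the known unitarity sum rules~\cite{LS,GHW}. The importance of such relations for simplified models was stressed in Ref.~\cite{KSSV}.

In either benchmark, every term of Eq.~\ref{sumrule} has the same sign. Applying the Cauchy--Schwarz inequality to Eq.~\ref{ahz} therefore gives
\begin{equation}
|g|\ \ge\ \frac{8\pi v\,a_{hZ}}{m^2\beta_Z^3}\left[\sum_j\frac{\lambda_j^2(M_j\mp m)^2}{(M_j\pm m)D_j'^2}\right]^{-1},
\label{hzbound}
\end{equation}
with equality for one mediator. By Eq.~\ref{master}, the tree-level cross section is $\sigma_{SI}\simeq6\times10^{-43}g^2$ cm$^2$.

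Following Ref.~\cite{BHM}, we take the Galactic Center excess to require $m=110$ GeV and $a_{hZ}\ge10^{-26}$ cm$^3$/s. Then $\beta_Z=0.178$ and $D'_j\ge M_j^2$. For one mediator with $\lambda_j=g_j$, as in that reference, Eqs.~\ref{ahz} and~\ref{sumrule} give
\begin{equation}
\sigma_{SI}\ \gtrsim\ 4\times10^{-43}\ {\rm cm}^2\left(\frac Mm\right)^4\left(\frac{M\pm m}{M\mp m}\right)^2 .
\end{equation}
The LZ limit at this mass is a few times $10^{-48}$ cm$^2$. The axial benchmark is excluded for every $M$. The vector benchmark exceeds $10^{-45}$ cm$^2$ for $M\ge1.1\,m$, and so can survive only near degeneracy.

Adding axial mediators does not help. Each term in the bracket of Eq.~\ref{hzbound} is at most $\lambda_j^2/(32m^3)$, which gives $|g|\ge3.2/\sum_j\lambda_j^2$. Even for $\sum_j\lambda_j^2=4\pi$, this implies $\sigma_{SI}>3\times10^{-44}$ cm$^2$. To evade the bound, a completion must add $Z$ couplings of the other type that cancel in Eq.~\ref{sumrule}, or must extend the bosonic sector.

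\section{Discussion and Summary}
\label{summary}

Spin-independent scattering through Higgs loops is controlled by one Standard Model kernel. We have calculated this kernel through first order in $\alpha_s$ and in closed top loops, taking the two-loop condensate coefficient from Ref.~\cite{BBIFTS}. A model's tree-level forward amplitude is then enough to obtain its scattering rate at NLO. We have also turned the lower bound suggested in Ref.~\cite{BHM} into a sharp inequality for $t$-channel models. Table~\ref{final} collects the results.

\begin{table}[h]
\begin{tabular}{|c|c|l|}
\hline
Final state & Mediator & Spin-independent scattering\\ \hline\hline
$hh$ & Any & Known at NLO, Eqs.~\ref{master} and~\ref{K0}\\ \hline
$hh$ & $s$-channel, spin-zero & Depends strongly on the mixing condition, Eq.~\ref{schannel}\\ \hline
$hh$ & $t$-channel fermions & Bounded by the annihilation rate, Eq.~\ref{floor}\\ \hline
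$hZ$ & $t$-channel fermions & Tree-level bound in both benchmarks, Eq.~\ref{hzbound}\\ \hline
\end{tabular}
\caption{Summary of the results.}
\label{final}
\end{table}

Our calculation omits additional gauge and Higgs boson loops, which we expect to contribute at the few percent level. It also omits QCD corrections to the top-loop correction. Replacing the pole mass by the running mass changes $\eta$ by about 20\%, which indicates their size. If the mediators carry electroweak charge, $W$ and $Z$ loops must be added to the Higgs loop. Finally, Eq.~\ref{floor} assumes $g=0$, and an independently tuned diagonal coupling could cancel the loop.

Within these assumptions, no choice of mediator spectrum can hide a thermal relic with purely scalar or purely pseudoscalar couplings. For masses between 200 GeV and 1 TeV, an order-of-magnitude improvement on the LZ limit should test this entire class.

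\end{document}
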